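\documentclass[twocolumn,aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LE}{\operatorname{LE}}
\begin{document}

\title{Exact wave exponents and avalanche bounds for sandpiles on Ising clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the BTW sandpile on the infinite spin cluster of the three-dimensional Ising model. Simulations have suggested a new universality class at high temperatures, with avalanche size exponent $\tau=1.27\pm0.03$. We prove that this cannot be the asymptotic exponent. For every $T<T_c$, and every $T$ above an explicit $T_0$ (including $T=\infty$, which defines the proposed class), the waves of topplings have size exponent exactly $4/3$ and radius exponent exactly $2$. For complete avalanches the exponent of the number of topplings lies between $4/3$ and $10/7$, and the radius exponent is at least $2$. The activity per site is of order $1/L$, so the proposed order parameter vanishes in the thermodynamic limit. The proof uses two inequalities for general graphs: $\tau\ge2-2/d_s$, with $d_s$ the spectral dimension, and a linear bound on the variance of the number of grains. For $T_c\le T\le T_0$ the results are conditional on a local connectivity property of the cluster.
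\end{abstract}

\maketitle

Avalanches of all sizes occur in slowly driven systems as different as seismic faults, magnets and neural tissue. The sandpile of Bak, Tang and Wiesenfeld (BTW)~\cite{BTW} is the standard model of this self-organized criticality. Real media are seldom regular, and it is natural to ask whether a disordered support changes the exponents. Najafi, Cheraghalizadeh, Lukovi\'c and Herrmann~\cite{NCLH} simulated the model on three-dimensional Ising clusters and reported a transition at the critical temperature $T_c$ of the host. They found BTW exponents below $T_c$. Above it they found a second class, represented by $T=\infty$, whose size exponent $1.27\pm0.03$ agrees with that of Barkhausen noise in amorphous ferromagnets~\cite{DZ}.

Here we treat the problem rigorously and show that the exponents attributed to the second class are impossible. The closest earlier results concern the undiluted lattice. There the wave exponent $4/3$ was predicted in Ref.~\cite{KLGP}, proved up to subpolynomial factors by Li, Liu and Shiraishi~\cite{LLS}, and proved up to constants by Yan~\cite{Yan}. These proofs use random-walk estimates for $\mathbb Z^3$. We replace such estimates by one spectral quantity, which can be averaged over the disorder. We also obtain lower bounds for complete avalanches that need no information on loop-erased walks.

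We take spins on $\mathbb Z^3$ with Hamiltonian $-J\sum_{\langle i,j\rangle}s_is_j$ in the plus state, which is the only state for $T\ge T_c$. The support is the infinite plus cluster $\mathcal C$, of density $\theta$. The sandpile lives on $V=\mathcal C\cap\Lambda$, where $\Lambda$ is a box of side $L$, and the sites of $\mathcal C$ outside $\Lambda$ form the sink. (Ref.~\cite{NCLH} uses the spanning cluster of a finite Ising sample instead.) A site $x$ with $Z_x$ neighbors in $\mathcal C$ topples when its height exceeds $Z_x$, giving one grain to each neighbor. The stationary state is uniform on the recurrent configurations~\cite{Dhar}, and grains are added at uniformly chosen sites. The symbols $\langle\cdot\rangle$ and $\mathbb P$ include the disorder average, with each sample weighted by $|V|$. The plain disorder average is $\mathbb E$.

An avalanche has $S$ topplings at $m$ distinct sites. Its reach $\rho$ is the largest distance, in the maximum norm, from the source to a toppled site. It splits into waves~\cite{IKP}: in each wave the source topples once and all other sites then relax, each toppling at most once. We denote by $N_w(s)$ the mean number of waves with at least $s$ sites per added grain. The activity per site is $f=\langle S\rangle/\mathbb E|V|$.

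Before turning to the avalanches, we describe what is needed from the host. Let $\pi(x)$ be a site of $\mathcal C$ nearest to $x\in\mathbb Z^3$, with ties broken in a translation-covariant way. For a lattice edge $e=\{x,y\}$, let $\ell_e\ge1$ be the least integer such that some path in $\mathcal C$ from $\pi(x)$ to $\pi(y)$ stays within distance $\ell_e$ of $e$. Our condition is
\begin{equation}
\theta>0\quad\text{and}\quad\mathbb E\,\ell_e^{\,k}<\infty\ \text{ for all }k.\tag{H}
\end{equation}
It involves no decay of correlations. In Appendix~\ref{B} we prove (H) for all $T<T_c$ and for
\[
T_0<T\le\infty,\qquad T_0=\frac{12J}{\ln(1/p_c-1)},
\]
where $p_c$ is the site percolation threshold of $\mathbb Z^3$. Since $p_c<1/2$~\cite{CR}, $T_0$ is finite. Numerically it is about $15J$.

\begin{theorem}\label{main}
Let $T<T_c$, or $T_0<T\le\infty$, or let $T$ be any other temperature at which (H) holds. There are positive constants $c,C$, and $C_\delta$ for each $\delta>0$, such that for all large $L$ and all $s,R\ge1$
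\begin{gather}
cs^{-1/3}\le N_w(s)\le Cs^{-1/3}\quad(s\le cL^3),\label{waves}\\
\mathbb P(m\ge s)\le\mathbb P(S\ge s)\le Cs^{-1/3},\label{size}\\
\mathbb P(\rho\ge R)\le C_\delta R^{-1+\delta},\label{reach}\\
\mathbb P(m\ge cL^3)\ge cL^{-3/2},\label{mass}\\
\langle\min(S,L^{7/2})\rangle\ge cL^2/\ln^2L,\label{cut}\\
c/L\le f\le C/L.\label{act}
\end{gather}
The bound \eqref{reach} also holds for the mean number of waves with reach at least $R$.
\end{theorem}

To express this through exponents, let $\tau_X$ be the supremum of the $\tau$ for which $\mathbb P(X\ge x)\le Cx^{1-\tau}$ holds for all $x\ge1$ and all $L$ with a single constant $C$. For waves the probability is replaced by the mean number per grain. This is the usual exponent of $p(x)\sim x^{-\tau}$ when finite-size scaling holds with a rapidly decaying cutoff, but the definition assumes no scaling form.

The consequences are gathered in Table~\ref{tab}. The gyration radius $r$ is at most $\sqrt3\rho$ and at least of order $m^{1/3}$, which gives the last row. Equation~\eqref{cut} forces $\frac72(2-\tau_S)\ge2$, that is, $\tau_S\le10/7$.

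\begin{table}
\begin{tabular}{c|cc|cc}
\hline
 &\multicolumn{2}{c|}{Ref.~\cite{NCLH}}&\multicolumn{2}{c}{Theorem~\ref{main}}\\
 &$T=0$&$T=\infty$&avalanches&waves\\
\hline
$\tau_m$&$1.32(4)$&$1.27(3)$&$[4/3,\,3/2]$&$4/3$\\
$\tau_S$&--&--&$[4/3,\,10/7]$&$4/3$\\
$\tau_r$&$1.94(4)$&$1.76(4)$&$[2,\,5/2]$&$2$\\
\hline
\end{tabular}
\caption{Published estimates and proved values of the exponents of the mass, the number of topplings and the gyration radius. The last two columns hold for both $T<T_c$ and $T_0<T\le\infty$.}
\label{tab}
\end{table}

The values reported for $T=\infty$ lie outside the allowed ranges, by six quoted error bars for $\tau_r$. The same applies to the value $1.75(3)$ for the radius of the two-dimensional projections, since that radius is also at most $\sqrt3\rho$. These numbers can only be effective exponents of finite samples. Moreover, Eq.~\eqref{act} shows that the proposed order parameter $\zeta=f(\infty)-f(T)$ is $O(1/L)$ at every $T<T_c$. It cannot approach a nonzero limit proportional to $(T_c-T)^{0.19}$.

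The upper bounds on the size follow from a statement in which the lattice plays no role. Let $n(\lambda)$ be the mean number of eigenvalues of the toppling matrix in $(0,\lambda]$, divided by $\mathbb E|V|$.

\begin{theorem}\label{spec}
Take any finite connected graph with a sink, or any finite ensemble of such graphs. Suppose that $n(\lambda)\le K\lambda^{d_s/2}$ for all $\lambda>0$, with $2<d_s<4$. Then for all $s>0$
\[
N_w(s),\ \mathbb P(S\ge s)\ \le\ CK^{2/d_s}s^{-(1-2/d_s)},
\]
where $C$ depends only on $d_s$.
\end{theorem}

Thus $\tau_m\ge\tau_S\ge2-2/d_s$. The proof follows Yan's strategy~\cite{Yan} of marking random sites and deriving a differential inequality. The new step is Lemma~\ref{key}, which closes the inequality with the trace of the squared resolvent. Theorem~\ref{spec} applies at $T_c$ too, and to the finite samples of Ref.~\cite{NCLH}. The exponent $1.28$ reported at $T_c$ would need $d_s\le2.78$, whereas (H) gives $d_s=3$. Critical correlations in the host therefore cannot produce this exponent unless they destroy the local connectivity of the cluster.

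The lower bounds for complete avalanches come from the limited ability of the pile to store sand.

\begin{theorem}\label{var}
On a finite connected graph whose sites, other than the sink, have degree at most $6$, the total number of grains has stationary variance at most $30|V|$.
\end{theorem}

After of order $L^{3/2}$ additions a fixed fraction of the added sand must have left, and we show that only waves of macroscopic size can carry it away. This is in the spirit of the finite-size argument of Ref.~\cite{CCFS}.

The resulting bound $\tau_S\le10/7\approx1.43$ is of interest even at $T=0$. The analysis of the last wave on $\mathbb Z^3$~\cite{BHJ} gives $\tau_S\le(4+\alpha)/3$, where $\alpha$ is an intersection exponent of the loop-erased walk. The proved bound $\alpha<1$ gives $\tau_S<5/3$, and the numerical value $\alpha\approx0.376$ gives $1.46$. That analysis concerns the infinite lattice, while ours uses avalanches of the size of the system.

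Ref.~\cite{LLS} states the matching value $4/3$ for complete avalanches on $\mathbb Z^3$. Its lower bound identifies the law of the first wave, on sets containing a neighbor of the source, with the weight \eqref{mu} below. That weight counts all waves, so the identity would forbid a second wave from containing a neighbor of the source. The maximal configuration in a box of side five, driven at its center, has such a wave. We therefore do not use that lower bound.

Summarizing, the waves have the same exponents throughout $T<T_c$ and $T_0<T\le\infty$. In both ranges complete avalanches obey $4/3\le\tau_S\le10/7$ and $\tau_r\ge2$, which excludes the proposed Barkhausen value. Two questions remain open. We have not determined the exponents of complete avalanches within these intervals. We have also not proved (H) for $T_c\le T\le T_0$, where even percolation of the plus spins has not been established over the whole range~\cite{JL}.

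\appendix

\section{Statistics of Waves}\label{A}

Let $\mathcal G$ be a finite connected graph made of a set $V$ of sites and a sink. We write $\Delta$ for its toppling matrix, $G_q=(\Delta+q)^{-1}$ and $G=G_0$. The number of edges from $x$ to the sink is $b_x$, so $Gb=1$. The number of spanning trees is $t(\cdot)$. Random walks, with law $P_x$, stop at the sink. For a random graph we put $[X]=\mathbb EX/\mathbb E|V|$. Standard facts on networks and spanning trees are taken from Ref.~\cite{LP}. Constants $c,C$ may change from line to line.

For $x\in W\subset V$, a grain added at $x$ produces on average
\begin{equation}
\mu(W)=t(W)\,t(W^c)/t(\mathcal G)\label{mu}
\end{equation}
waves that topple exactly $W$~\cite{IKP,BHJ}. Here $W^c$ includes the sink, so $\mu$ counts spanning forests with two trees. Dhar's formula~\cite{Dhar} and the average over $x$ give
\begin{gather}
\sum_{W\ni x,y}\mu(W)=G(x,y),\label{two}\\
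\Big\langle\sum_{\rm waves}F(W)\Big\rangle=\Big[\sum_W\mu(W)|W|F(W)\Big].\label{av}
\end{gather}

Give a path $\omega=(\omega_0,\dots,\omega_n)$ in $V$ the weight $p_q(\omega)=\prod_{i=0}^n(Z_{\omega_i}+q)^{-1}$, and let $p=p_0$. The weights $p_q$ of the paths from $x$ to $y$ add up to $G_q(x,y)$. Wilson's algorithm with roots $x$ and the sink, started from $y$ and then from $z$, gives
\begin{equation}
\sum_{W\ni x,y,z}\mu(W)=\sum_{\omega:y\to x}p(\omega)P_z(\text{hit }\LE(\omega)).\label{three}
\end{equation}
Here $\LE$ is the loop erasure, and the loops of $\omega$ at $x$ supply the normalization $G(x,x)$.

\begin{lemma}\label{key}
For every $q>0$,
\[
\|G_q1\|^4\le\frac{16}{q}\,\Tr G_q^2\,\sum_W\mu(W)|W|^3.
\]
\end{lemma}

\emph{Proof.} Put $h=G_q1$ and $B_x=\sum_yG_q(x,y)^2$. Then $0\le qh\le1$ and $G(1-qh)=h$. Define a measure on all paths by $\nu(\omega)=p(\omega)(1-qh_{\omega_n})$. The paths starting at $x$ have total mass $h_x\le1/q$. Splitting at the first visit, the paths from $z$ that hit a given set have mass at most $P_z(\text{hit it})/q$. Hence Eq.~\eqref{three} yields
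\begin{equation}
\sum_W\mu(W)|W|^3\ge q\,(\nu\otimes\nu)\{\omega'\text{ hits }\LE(\omega)\}.\label{hit}
\end{equation}

We bound the right side with the exchange argument of Lyons, Peres and Schramm~\cite{LPS}, using weights adapted to an irregular graph. Let $\kappa_i=\prod_{l\le i}Z_{\omega_l}/(Z_{\omega_l}+q)$, and set
\[
U_x(\omega)=\sum_{i:\,\omega_i=x}\frac{\kappa_i}{Z_x},\qquad I=\sum_x\frac{U_x(\omega)U_x(\omega')}{B_x}.
\]
When $\omega_i=x$, the product $\nu(\omega)\kappa_i/Z_x$ equals $p_q(\omega[0,i])\,\nu(\omega[i,n])$. Therefore $\int U_x\,d\nu=h_x^2$ and
\[
\int I=\Sigma:=\sum_xh_x^4/B_x.
\]
For two visits at times $i\le i'$, we split at both times and use $\kappa_i/Z_x\le(Z_x+q)^{-1}$. Adding the two possible orders gives $\int U_xU_y\,d\nu\le2h_xG_q(x,y)h_y$. Consequently
\[
\int I^2\le4\sum_{x,y}\frac{h_x^2}{B_x}\frac{h_y^2}{B_y}G_q(x,y)^2\le4\Sigma,
\]
where the last step is $2uv\le u^2+v^2$.

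Consider a term of $I$ with $\omega_i=\omega'_j$. Let $v$ and $v'$ be the first sites, in the order of $\LE(\omega[0,i])$, that are visited by the continuation of $\omega$ from time $i$ and of $\omega'$ from time $j$, respectively. If $v'$ comes no later than $v$, it is never erased, and $\omega'$ hits $\LE(\omega)$. Given the two initial pieces, the continuations are exchangeable. Such terms thus carry at least half of $\int I$. By the Cauchy--Schwarz inequality, the mass in Eq.~\eqref{hit} is at least $(\Sigma/2)^2/(4\Sigma)=\Sigma/16$. Finally $\Sigma\ge\|h\|^4/\sum_xB_x$, again by Cauchy--Schwarz. $\square$

\emph{Proof of Theorem~\ref{spec}.} Write $d=d_s$. As in Ref.~\cite{Yan}, mark each site independently with probability $1-e^{-\epsilon}$. Let $\Gamma$ be the union of the paths from the marked sites to the sink in an independent uniform spanning tree. Merge $\Gamma$ into the sink, and call the resulting matrix and wave weights $\Delta_\Gamma$ and $\mu_\Gamma$.

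Given the marks, an admissible $\Gamma$ has probability $t(\mathcal G/\Gamma)/t(\mathcal G)$. The forests counted by $\mu(W)$ with $W$ unmarked can be sorted by the union $\Gamma$ of their paths from the marks, and there are $\mu_\Gamma(W)\,t(\mathcal G/\Gamma)$ of each kind. Averaging over $\Gamma$ and the marks gives
\begin{equation}
\overline{\mu_\Gamma(W)}=e^{-\epsilon|W|}\mu(W).\label{ghost}
\end{equation}
From now on $[\cdot]$ includes this average. Define
\[
\chi(\epsilon)=\Big\langle\sum_{\rm waves}|W|e^{-\epsilon|W|}\Big\rangle=[(1,\Delta_\Gamma^{-1}1)].
\]
Then $-\chi'=[\sum_W\mu_\Gamma(W)|W|^3]$. Also $\chi=\int_0^\infty u(q)\,dq$, with $u(q)=[\|(\Delta_\Gamma+q)^{-1}1\|^2]\le q^{-2}$.

Since $\Delta_\Gamma$ is a principal submatrix of $\Delta$, interlacing gives
\[
[\Tr(\Delta_\Gamma+q)^{-2}]\le2\int_0^\infty\frac{n(\lambda)\,d\lambda}{(\lambda+q)^3}\le CKq^{d/2-2}.
\]
Apply Lemma~\ref{key} to $\mathcal G/\Gamma$, take square roots, and average using Cauchy--Schwarz. This gives
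\[
u(q)\le C(-K\chi')^{1/2}q^{(d-6)/4},
\]
which is integrable at $q=0$ because $d>2$. Use this bound for $q<2/\chi$, and $u\le q^{-2}$ for $q>2/\chi$. The result is
\[
\chi/2\le C(-K\chi')^{1/2}\chi^{-(d-2)/4},
\]
or $(\chi^{-d/2})'\ge c/K$. Hence
\begin{equation}
\chi(\epsilon)\le C(K/\epsilon)^{2/d}.\label{chi}
\end{equation}
Integrating once more, and using the subadditivity of $x\mapsto1-e^{-\epsilon x}$,
\[
\langle1-e^{-\epsilon S}\rangle\le\Big\langle\sum_{\rm waves}(1-e^{-\epsilon|W|})\Big\rangle\le CK^{2/d}\epsilon^{1-2/d}.
\]
The choice $\epsilon=1/s$ proves both bounds. $\square$

\emph{Proof of Eqs.~\eqref{waves}, \eqref{size} and \eqref{act}.} Appendix~\ref{B} shows that (H) implies the hypothesis of Theorem~\ref{spec} with $d_s=3$ and $K$ independent of $L$. This gives Eq.~\eqref{size} and the upper bound in Eq.~\eqref{waves}.

Let $\capa(Q)$ be the effective conductance between $Q\cap V$ and the sink. If $Q$ is a cube of side $j$ at distance at least $j$ from $\Lambda^c$, the trial function $(1-\operatorname{dist}(\cdot,Q)/j)_+$ gives
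\begin{equation}
\capa(Q)\le Cj.\label{cube}
\end{equation}
By Eq.~\eqref{two} and Cauchy--Schwarz,
\[
\sum_W\mu(W)|W\cap Q|^2=(1_Q,G1_Q)\ge\frac{|V\cap Q|^2}{\capa(Q)}.
\]
The right side has mean at least $c\theta^2j^5$. For $j\le L/6$ we sum over $c(L/j)^3$ disjoint cubes and use $\sum_Q|W\cap Q|^2\le|W|\min(|W|,j^3)$. Then Eq.~\eqref{av} gives
\begin{equation}
\int_0^{j^3}N_w(s')\,ds'\ge cj^2.\label{int}
\end{equation}
The integral is at most $Cs^{2/3}+j^3N_w(s)$. Taking $j$ to be a large multiple of $s^{1/3}$ proves the lower bound in Eq.~\eqref{waves}. Finally, $\langle S\rangle=\int_0^{L^3}N_w(s)\,ds$ lies between $cL^2$ and $CL^2$, which is Eq.~\eqref{act}. $\square$

\section{Spectrum of the Ising Clusters}\label{B}

\emph{The density of states.} We show that (H) implies $n(\lambda)\le K\lambda^{3/2}$. For Bernoulli bond percolation this van Hove behavior is known~\cite{MS}. To avoid any independence assumption, we combine the H\"older--Sobolev method for degenerate conductances~\cite{ADS} with the adaptive partitions of Birman and Solomyak~\cite{BS}.

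Let $\phi$ be a function on $\mathcal C$ that vanishes outside $V$, and extend it to $\mathbb Z^3$ by $F=\phi\circ\pi$. Across an edge $e$, the increment $\nabla F(e)$ is a sum of at most $C\ell_e^3$ increments of $\phi$, all within distance $\ell_e$ of $e$. Put $w_e=\ell_e^7$. By Cauchy--Schwarz, and because $\sum_e(1+|e-e'|)^{-4}\le C$ for each $e'$,
\begin{equation}
\sum_ew_e^{-1}|\nabla F(e)|^2\le C(\phi,\Delta\phi).\label{ext}
\end{equation}
If $F$ has mean zero on a lattice cube $Q$, the Sobolev--Poincar\'e and H\"older inequalities give
\begin{align}
\sum_QF^2&\le C\Big(\sum_{e\subset Q}|\nabla F|^{6/5}\Big)^{5/3}\nonumber\\
&\le C\Big(\sum_{e\subset Q}w_e^{3/2}\Big)^{2/3}\sum_{e\subset Q}w_e^{-1}|\nabla F|^2.\label{sob}
\end{align}

The case $\lambda>1$ is trivial, so let $\lambda\le1$. Call $Q$ heavy if $\sum_{e\subset Q}w_e^{3/2}>A=c_1\lambda^{-3/2}$. Cover $\Lambda$ by a grid of cubes whose side is the largest power of two not exceeding $\lambda^{-1/2}$. Split heavy cubes into eight until none remains; single sites are never heavy.

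A heavy cube of side $j$ has $\sum_{e\subset Q}w_e^3>A^2/(3j^3)$. There are thus at most $3j^3A^{-2}\sum_ew_e^3$ such cubes, the sum being over the covered region. Summing over dyadic $j\le\lambda^{-1/2}$ and using $\mathbb Ew_e^3<\infty$, the mean number of final cubes is at most $C(L+\lambda^{-1/2})^3\lambda^{3/2}$.

Suppose that $\Delta$ had more eigenvalues in $(0,\lambda]$ than there are final cubes. Some $\phi\ne0$ in the span of their eigenvectors would then make $F$ have mean zero on every cube. Equations~\eqref{ext} and \eqref{sob} would give $\|\phi\|^2\le CA^{2/3}\lambda\|\phi\|^2$, which is false for small $c_1$. So the same bound holds for the mean number of these eigenvalues.

To remove the term $\lambda^{-1/2}$, place $k^3$ mutually non-adjacent translates of $\Lambda$ in a box of side $k(L+1)$. By interlacing, their eigenvalue counts add up to at most the count of the large box. Dividing by $k^3$ and letting $k\to\infty$ gives $n(\lambda)\le K\lambda^{3/2}$. $\square$

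\emph{Proof of (H) for $T<T_c$ and $T>T_0$.} We first choose an auxiliary environment. It defines an infinite connected backbone $\mathcal B$ of plus sites, and a partition of the other sites into finite connected units on which the spin is constant. For some $a>0$ it has the following property: given the environment and the spins of all other units, a unit is plus with probability at least $a$.

For $T<T_c$, the environment is the Fortuin--Kasteleyn bond configuration in the Edwards--Sokal coupling~\cite{ES}. The backbone is its infinite cluster, the units are its finite clusters, and $a=1/2$.

For $T>T_0$, each spin is plus with conditional probability at least $p_0=(1+e^{12J/T})^{-1}>p_c$. Fix $p_1\in(p_c,p_0)$, and retain each plus site independently with probability $p_1/p_0$. The retained set dominates Bernoulli site percolation of density $p_1$. Sample such a Bernoulli subset of it, conditionally independently of the spins. These two sets form the environment. The backbone is the infinite Bernoulli cluster, the units are the remaining single sites, and $a=p_0-p_1$.

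In both cases $\mathcal C$ is the plus cluster containing $\mathcal B$, since the infinite plus cluster is unique~\cite{BK}. Let $B(x,R)$ be the box of radius $R$ around $x$. We use the following standard consequences of supercritical coarse graining~\cite{GM,Pis,PP,Bod}:
\begin{enumerate}
\item[(a)] $B(x,R)$ misses $\mathcal B$ with probability at most $Ce^{-cR^2}$.
\item[(b)] Except with probability $Ce^{-cR}$, all sites of $\mathcal B\cap B(x,R)$ are connected in $\mathcal B\cap B(x,2R)$.
\item[(c)] The site $x$ lies in a unit of diameter at least $R$ with probability at most $Ce^{-cR}$.
\end{enumerate}
Call a probability negligible if it decays faster than every power of $R$. We claim that the following event has negligible probability: $x\in\mathcal C$, but no plus path in $B(x,R)$ joins $x$ to $\mathcal B$.

Put $g=(\ln R)^{2/3}$. By (a) and (c), outside a negligible event every site of $B(x,R)$ is within distance $g$ of $\mathcal B$, and every unit meeting $B(x,R)$ has diameter at most $\sqrt R$. Fix such an environment. For $1\le k\le\sqrt R/4$ let $Q_k=B(x,3k\lceil\sqrt R\rceil)$.

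Let $D_k$ be the set of endpoints of paths from $x$ whose other sites all belong to plus units contained in $Q_k$. Let $E_k$ be the event that $D_k$ misses $\mathcal B$ but meets a unit not contained in $Q_k$. These events decrease with $k$, and $E_k$ depends only on the units contained in $Q_k$. If $x\in\mathcal C$ and $E_k$ fails, then $D_k$ meets $\mathcal B$, and the required path exists.

On $E_k$, choose a unit that meets $D_k$ and has a site outside $Q_k$. From that site take $\lceil g\rceil+1$ steps directly away from $Q_k$, and then a shortest path to a nearest site of $\mathcal B$. This route stays outside $Q_k$. For large $R$ it meets at most $6g$ units, including the chosen one. None of them is contained in $Q_k$, and all are contained in $Q_{k+1}$. With conditional probability at least $a^{6g}$ they are all plus, and then $E_{k+1}$ fails. The last event $E_k$ therefore has probability at most $\exp(-ca^{6g}\sqrt R)$. This is negligible, since $a^{6g}=R^{-o(1)}$, and the claim follows.

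Now let $e=\{x,y\}$. By (a), the claim and a union bound, outside a negligible event $\pi(x)$ and $\pi(y)$ lie in $B(x,R)$ and are joined to $\mathcal B$ within $B(x,2R)$. By (b) they are then connected in $B(x,4R)$, up to another negligible event. This proves (H). $\square$

\section{Range of the Avalanches}\label{C}

\emph{Proof of Eq.~\eqref{reach}.} Fix a source $o$ and a small $\delta>0$, and take $R$ to be a large integer. By Eq.~\eqref{mu}, the mean number of waves with reach at least $R$ is $G(o,o)P_R$. Here $P_R$ is the probability that the tree of $o$ reaches distance $R$ in the uniform forest rooted at $o$ and the sink. This mean bounds the probability of $\rho\ge R$.

We use Hutchcroft's pruning argument~\cite{Hut}. Merge the two roots, and let random-walk excursions leave the root at unit rate along each edge. By the Aldous--Broder theorem, the first-entry edges of the excursions after time $t$ form a uniform forest $\mathcal F_t$, independent of the earlier excursions.

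With probability at least $1-6t$, no excursion starts at $o$ before time $t$. In that case all sites visited before $t$, other than $o$, are attached to the sink in $\mathcal F_0$. A branch $\gamma$ of $\mathcal F_0$ ending at $o$ is then also a branch of $\mathcal F_t$, and $\gamma\setminus\{o\}$ is unvisited before $t$. Excursions from the sink hit this set at rate at least $\capa(\gamma)-6$. There are at most $CR^2$ sites at distance $R$, so
\begin{equation}
P_R\le6t+CR^2e^{-t(\kappa-6)},\label{prune}
\end{equation}
where $\kappa$ is the least capacity of a path from $o$ to distance $R$.

On such a path choose sites $x_i$ with $|x_i-o|=i$ for $1\le i\le R$. The unit current from $x_i$ to infinity in $\mathbb Z^3$ is at most $C(1+|e-x_i|)^{-2}$ on an edge $e$. Let $\vartheta$ be the average of these $R$ currents. By (H), the variable $w_*=\sup_ew_e(1+|e-o|)^{-\delta}$ has all moments, and
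\[
\sum_ew_e\vartheta_e^2\le\frac{Cw_*}{R^2}\sum_{i,j}\frac{R^\delta}{1+|i-j|}\le Cw_*R^{-1+2\delta}.
\]
Let $\phi$ be the equilibrium potential of the path. Its extension $F$ equals one at each $x_i$, and has finite support almost surely by (H). Hence $|\sum_e\vartheta_e\nabla F(e)|=1$. Cauchy--Schwarz and Eq.~\eqref{ext} give $1/\kappa\le Cw_*R^{-1+2\delta}$. The same argument with a single current gives $G(o,o)\le Cw_*$.

When $w_*\le R^\delta$, the choice $t=R^{-1+4\delta}$ in Eq.~\eqref{prune} yields $G(o,o)P_R\le CR^{-1+5\delta}$. The other samples contribute at most $C\,\mathbb E(w_*;w_*>R^\delta)\le C/R$. Averaging over $o$ and renaming $\delta$ completes the proof. $\square$

\emph{Proof of Theorem~\ref{var}.} Let $Y$ be the number of grains minus its least recurrent value. Let $u_j$ count the connected spanning subgraphs of $\mathcal G$ with $j$ independent cycles. Merino's theorem~\cite{Mer} states that the sum of $y^Y$ over recurrent configurations is $\sum_ju_j(y-1)^j$. Thus $Y$ has mean $M(\mathcal G):=u_1/u_0$, and $Y(Y-1)$ has mean $2u_2/u_0$.

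We allow multiple edges and loops, a loop being a cycle of length one. For a cycle $\gamma$ put $v(\gamma)=t(\mathcal G/\gamma)/t(\mathcal G)$, so that $M(\mathcal G)=\sum_\gamma v(\gamma)$. Every subgraph counted by $u_2$ contains at least two cycles, so $2u_2\le\sum_\gamma u_1(\mathcal G/\gamma)$. Therefore
\begin{equation}
\operatorname{Var}Y\le\sum_\gamma v(\gamma)\{1+M(\mathcal G/\gamma)-M(\mathcal G)\}.\label{vary}
\end{equation}

Let $r_e=t(\mathcal G/e)/t(\mathcal G)$ be the effective resistance across a non-loop edge $e$. Adding $e$ to a spanning tree that omits it shows that $\sum_{\gamma\ni e}v(\gamma)=1-r_e$. The cycles of $\mathcal G/e$ are of two kinds.

A cycle of the first kind is also a cycle $\gamma$ of $\mathcal G$. Its new weight is $v(\gamma)\,r_e(\mathcal G/\gamma)/r_e(\mathcal G)$, which is at most $v(\gamma)$ by Rayleigh monotonicity. A cycle of the second kind is $\gamma\setminus\{e\}$ with $e\in\gamma$, and has weight $v(\gamma)/r_e$. Hence, on any connected graph,
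\[
M(\mathcal G/e)\le M(\mathcal G)+1/r_e.
\]

Now contract the edges of a cycle $\gamma$ in order, starting at the sink if $\gamma$ contains it. Each of the first $|\gamma|-1$ edges has an endpoint of degree at most $6$, so $r_e\ge1/6$. The last edge is a loop, and removing it lowers $M$. The bracket in Eq.~\eqref{vary} is thus at most $6|\gamma|$. Since $\sum_er_e=|V|$ and there are at most $6|V|$ edges,
\[
\operatorname{Var}Y\le6\sum_e(1-r_e)\le30|V|.\qquad\square
\]

\emph{Proof of Eqs.~\eqref{mass} and \eqref{cut}.} A wave $W$ sends $b(W)=\sum_{x\in W}b_x$ grains to the sink. Call it small if $|W|\le\eta L^3$, and large otherwise. We first show that, for a small constant $\eta$ and large $L$,
\begin{gather}
\Big\langle\sum_{\text{small waves}}b(W)\Big\rangle\le\frac1{40},\label{small}\\
\Big\langle\sum_{\rm waves}b(W)^2\Big\rangle\le CL\ln^2L.\label{burst}
\end{gather}

For Eq.~\eqref{small}, take $\epsilon=1/(\eta L^3)$ in Eq.~\eqref{ghost}. The left side is at most $3[(1,\phi)]$, where $\phi=\Delta_\Gamma^{-1}b\in[0,1]$ is the probability of leaving $\Lambda$ before hitting $\Gamma$. For an integer $j$ let $\psi_x=\min\{1,(\operatorname{dist}(x,\Lambda^c)-1)/j\}$. Since $\psi b=0$,
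\[
(\psi\phi,\Delta_\Gamma\psi\phi)=\sum_{\{x,y\}}\phi_x\phi_y(\psi_x-\psi_y)^2\le3L^3/j^2,
\]
where the sum is over the edges within $V\setminus\Gamma$. At most $6jL^2$ sites have $\psi<1$, so Cauchy--Schwarz gives
\[
(1,\phi)\le6jL^2+(1,\Delta_\Gamma^{-1}1)^{1/2}(3L^3/j^2)^{1/2}.
\]
By Eq.~\eqref{chi}, $[(1,\phi)]\le C(j/L+\eta^{1/3}L/j)$. Choosing $j=\lceil\eta^{1/6}L\rceil$ with $\eta$ small proves Eq.~\eqref{small}.

For Eq.~\eqref{burst}, cover $\Lambda$ by Whitney cubes. These have dyadic sides $j$ and lie at distance at least $j$ from $\Lambda^c$, with at most $C(L/j)^2$ cubes of each side. Multiply Eq.~\eqref{three} by $b_xb_y$ and sum over $x,y,z$. The weight $p(\omega)b_x$ is the law of the walk from $y$ run to the sink. Two paths that meet must visit a common cube, so
\begin{multline*}
\sum_W\mu(W)|W|b(W)^2\\
\le\sum_Q\Big(\sum_yb_yP_y(\text{hit }Q)\Big)\Big(\sum_zP_z(\text{hit }Q)\Big).
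\end{multline*}
We have $P_z(\text{hit }Q)=(Ge_Q)_z$, where the equilibrium measure $e_Q$ has mass $\capa(Q)$. The first bracket thus equals $\capa(Q)$, and the second is at most $\capa(Q)\max G1$. By Eq.~\eqref{cube}, the sum is at most $CL^2\ln L\,\max G1$.

If $\lambda_1$ is the least eigenvalue of $\Delta$, then
\[
\max G1\le\int_0^\infty\min(1,L^{3/2}e^{-\lambda_1t})\,dt\le\frac{C\ln L}{\lambda_1}.
\]
By Appendix~\ref{B}, the disorder probability of $\lambda_1\le\lambda$ is at most $CL^3\lambda^{3/2}$. Hence $\mathbb E\lambda_1^{-1}\le CL^2$, and Eq.~\eqref{av} gives Eq.~\eqref{burst}.

Finally, add $k=\lceil100L^{3/2}\rceil$ grains one after another, starting from the stationary state. By Theorem~\ref{var}, the change in the number of stored grains has mean square at most $120L^3$. So at least $k/2$ grains leave, except with probability $1/20$. By Markov's inequality and Eqs.~\eqref{small} and \eqref{burst}, each of the following also fails with probability at most $1/10$:
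\begin{itemize}
\item small waves remove at most $k/4$ grains;
\item the sum of $b(W)^2$ over all waves is at most $CkL\ln^2L$.
\end{itemize}
With probability at least $3/4$ all three events occur, and large waves then remove at least $k/4$ grains. In particular a large wave occurs. The $k$ avalanches have the same law, so $\mathbb P(m>\eta L^3)\ge3/(4k)$. This is Eq.~\eqref{mass}.

On the same event, Cauchy--Schwarz shows that there are at least $ck/(L\ln^2L)$ large waves. The numbers of topplings in the $k$ avalanches thus satisfy $\sum_iS_i\ge ckL^2/\ln^2L$. Since
\[
\sum_i\min(S_i,L^{7/2})\ge\min\Big(\sum_iS_i,\,L^{7/2}\Big),
\]
taking means and dividing by $k$ proves Eq.~\eqref{cut}. $\square$

\begin{thebibliography}{99}
\bibitem{BTW} P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. \textbf{59}, 381 (1987).
\bibitem{NCLH} M. N. Najafi, J. Cheraghalizadeh, M. Lukovi\'c, and H. J. Herrmann, \emph{Geometry-induced non-equilibrium phase transition in sandpiles}, arXiv:1910.11903.
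\bibitem{DZ} G. Durin and S. Zapperi, Phys. Rev. Lett. \textbf{84}, 4705 (2000).
\bibitem{KLGP} D. V. Ktitarev, S. L\"ubeck, P. Grassberger, and V. B. Priezzhev, Phys. Rev. E \textbf{61}, 81 (2000).
\bibitem{LLS} X. Li, R. Liu, and D. Shiraishi, \emph{Tail exponents of the three-dimensional uniform spanning tree and Abelian sandpile}, arXiv:2605.19419. The first-wave identity is in Sec.~2.4.
\bibitem{Yan} Q. Yan, \emph{Geometric pricing of sandpile waves: From scale invariance to local dissipation}, arXiv:2612.23767, Appendix D.
\bibitem{Dhar} D. Dhar, Phys. Rev. Lett. \textbf{64}, 1613 (1990).
\bibitem{IKP} E. V. Ivashkevich, D. V. Ktitarev, and V. B. Priezzhev, Physica A \textbf{209}, 347 (1994).
\bibitem{CR} M. Campanino and L. Russo, Ann. Probab. \textbf{13}, 478 (1985).
\bibitem{CCFS} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. \textbf{57}, 2999 (1986).
\bibitem{BHJ} S. Bhupatiraju, J. Hanson, and A. A. J\'arai, Electron. J. Probab. \textbf{22}, no.~85 (2017).
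\bibitem{JL} J. Jiang and S. Lang, \emph{Coexistence of infinite clusters for percolation and Ising model on $\mathbb Z^d$}, arXiv:2609.29806.
\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks} (Cambridge University Press, 2016).
\bibitem{LPS} R. Lyons, Y. Peres, and O. Schramm, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{39}, 779 (2003).
\bibitem{MS} P. M\"uller and P. Stollmann, J. Funct. Anal. \textbf{252}, 233 (2007).
\bibitem{ADS} S. Andres, J.-D. Deuschel, and M. Slowik, Ann. Probab. \textbf{43}, 1866 (2015).
\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, Mat. Sb. \textbf{73}, 331 (1967).
\bibitem{ES} R. G. Edwards and A. D. Sokal, Phys. Rev. D \textbf{38}, 2009 (1988).
\bibitem{BK} R. M. Burton and M. Keane, Commun. Math. Phys. \textbf{121}, 501 (1989).
\bibitem{GM} G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. London A \textbf{430}, 439 (1990).
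\bibitem{Pis} A. Pisztora, Probab. Theory Relat. Fields \textbf{104}, 427 (1996).
\bibitem{PP} M. D. Penrose and A. Pisztora, Adv. Appl. Probab. \textbf{28}, 29 (1996).
\bibitem{Bod} T. Bodineau, Probab. Theory Relat. Fields \textbf{132}, 83 (2005).
\bibitem{Hut} T. Hutchcroft, Probab. Theory Relat. Fields \textbf{176}, 533 (2020).
\bibitem{Mer} C. Merino L\'opez, Ann. Comb. \textbf{1}, 253 (1997).
\end{thebibliography}

\end{document}
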